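\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Zero}{\operatorname{Zero}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Int}{\operatorname{Int}}

\title[The Poincar\'e-Hopf theorem for all bounded vector fields]{The Poincar\'e-Hopf theorem and its converse for all bounded vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

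\begin{abstract}
  Let $M$ be a connected manifold of bounded geometry and of dimension $n\ge2$. We determine all pairs that occur as the length and the indices of a bounded Lipschitz vector field $v$ on $M$, with no assumption on the zeros. The only constraint is that the total index in a compact domain $\Omega$ differs from the integral of the Euler form by at most a constant times $\int_{\partial\Omega}|v|^{1-n}$. For Galois coverings of closed manifolds, we deduce the exact condition on $|v|$ under which the Poincar\'e-Hopf formula of Kato, Kishimoto and Tsutaya holds. We also determine the zero sets of tame vector fields and the possible rates of decay of non-vanishing ones.
\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

Let $M$ be a connected manifold of dimension $n\ge2$. If $M$ is closed, then the indices of a vector field add up to the Euler characteristic, and they obey no other relation. If $M$ is non-compact, then they obey no relation at all unless the vector field is controlled at infinity. So we give $M$ a metric of \emph{bounded geometry}, that is, a complete metric with bounded sectional curvature and positive injectivity radius, and we call a locally Lipschitz vector field $v$ \emph{bounded} if
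\[
  \|v\|=\sup|v|+\operatorname{ess\,sup}|\nabla v|<\infty.
\]
Weinberger \cite[Theorem 1]{W} showed that a bounded unit vector field exists exactly when the Euler class vanishes in bounded de Rham cohomology.

Kato, Kishimoto and Tsutaya \cite{KKT1} took zeros into account in the following setting. We call $M$ a \emph{$G$-covering} if an infinite group $G$ acts on it isometrically, freely, properly discontinuously and cocompactly. In this case we put $\chi=\chi(M/G)$, and we fix a relatively compact Borel set $D$ whose translates partition $M$. For a vector field $v$ with isolated zeros, define $\ind(v)\colon G\to\Z$ by
\[
  \ind(v)(g)=\sum_{x\in\Zero(v)\cap gD}\ind_x(v).
\]
Let $\ell^\infty(G)_G$ and $\ell^\infty(G;\Z)_G$ be the coinvariants of the bounded real and integer valued functions on $G$ under right translation. The vector field $v$ is \emph{tame} if for some $\delta,\epsilon>0$, the open $\delta$-balls around its zeros are disjoint and $|v|\ge\epsilon$ outside them. It is \emph{strongly tame} if its zeros also stay uniformly away from the boundaries of the translates of $D$. For a polyhedral $D$, the main theorem of \cite{KKT1} states that
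\begin{equation}
  \label{formula}
  \ind(v)=\chi\mathbbm{1}\quad\text{in}\quad\ell^\infty(G)_G
\end{equation}
if $M/G$ is orientable and $v$ is smooth, bounded and strongly tame. Here $\mathbbm{1}$ is the constant function, and boundedness of $\ind(v)$ is always understood to be part of \eqref{formula}. Milizia \cite{Mi} then proved that the integration map behind this formula is an isomorphism. More recently, Kato, Kishimoto and Tsutaya \cite{KKT2} built an obstruction theory with integer coefficients on manifolds of bounded geometry, and extended their theorem to the uniformly continuous setting. The localization technique used there again rests on tameness.

We will find all relations between the length and the indices of a bounded vector field, without tameness, orientability or a group action. The zero set may be any closed set, so we need some notation. A \emph{charge} on a closed set $Z\subset M$ is a finitely additive integer valued function on the compact, relatively open subsets of $Z$. If $Z$ is discrete, then this is just a function $Z\to\Z$. The indices of a continuous vector field $v$ form a charge $\mu_v$ on $\Zero(v)$; see Section \ref{Index}. A \emph{$Z$-domain} is a compact smooth codimension zero submanifold $\Omega\subset M$, possibly empty or disconnected, with $\partial\Omega\cap Z=\emptyset$. Let $e$ be the Euler form of $M$, regarded as a density, where $e=0$ for $n$ odd. For a Lipschitz function $\rho$, put $\|\rho\|=\sup|\rho|+\operatorname{Lip}(\rho)$.

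\begin{theorem}
  \label{main}
  Let $M$ be a connected manifold of bounded geometry and of dimension $n\ge2$. Let $\rho\colon M\to[0,\infty)$ be a bounded Lipschitz function, not identically zero, and let $\mu$ be a charge on $Z=\rho^{-1}(0)$. The following statements are equivalent:
  \begin{enumerate}
    \item there is a bounded vector field $v$ with $|v|=\rho$ and $\mu_v=\mu$;

    \item there is $L>0$ such that for every neighborhood $O$ of $Z$, some smooth vector field $v$ satisfies $\|v\|\le L$, $\Zero(v)=Z$, $\mu_v=\mu$, and $|v|\ge\rho$ outside $O$;

    \item there is $K\ge0$ such that every $Z$-domain $\Omega$ satisfies
    \begin{equation}
      \label{inequality}
      \left|\mu(Z\cap\Omega)-\int_\Omega e\right|\le K\int_{\partial\Omega}\rho^{1-n}.
    \end{equation}
  \end{enumerate}
  Moreover, if $K$ is the least constant in \eqref{inequality}, then the infimum of $\|v\|$ in {\rm(1)} agrees with $\|\rho\|+K^{1/(n-1)}$ up to factors depending only on $M$.
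\end{theorem}

For $M$ closed and $\Omega=M$, the inequality \eqref{inequality} is the classical Poincar\'e-Hopf theorem, and the case $\rho=1$ is an isoperimetric form of Weinberger's theorem. The necessity of \eqref{inequality} is a short consequence of Chern's formula \cite{C}, so the substance of Theorem \ref{main} is its sufficiency. Lipschitz vector fields are needed in (1), because a smooth vector field with $|v(x)|=|x|$ near $0\in\R^n$ has index $\pm1$ there. Statement (2) is the counterpart for smooth vector fields.

Theorem \ref{main} identifies the optimal hypothesis on $|v|$ for \eqref{formula}. Let $M$ be a $G$-covering, and fix a finite symmetric generating set $S\not\ni1$ of $G$. For $F\subset G$, put $\partial F=\{g\in F\mid gS\not\subset F\}$. We call a vector field $v$ with discrete zero set $Z$ \emph{weakly tame} if there is $C>0$ such that for every finite $F\subset G$, some $Z$-domain $\Omega$ satisfies $Z\cap\Omega=Z\cap FD$ and
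\begin{equation}
  \label{weakly tame}
  \int_{\partial\Omega}|v|^{1-n}+|\chi|\cdot\bigl|\vol(\Omega)-\vol(FD)\bigr|\le C|\partial F|.
\end{equation}
Like tameness, this is a condition on the function $|v|$ alone.

\begin{theorem}
  \label{Poincare-Hopf}
  Let $v$ be a bounded vector field with isolated zeros on a $G$-covering. The following statements are equivalent:
  \begin{enumerate}
    \item $v$ is weakly tame;

    \item $\ind(w)=\chi\mathbbm{1}$ in $\ell^\infty(G;\Z)_G$ for every bounded vector field $w$ with $|w|=|v|$;

    \item $\ind(w)=\chi\mathbbm{1}$ in $\ell^\infty(G)_G$ for every bounded vector field $w$ with $|w|=|v|$.
  \end{enumerate}
\end{theorem}

Every tame bounded vector field is weakly tame. For a polyhedral $D$, so is every bounded vector field with isolated zeros and $\sup_g\int_{g\partial D}|v|^{1-n}<\infty$, whatever its behavior inside the translates of $D$; see Proposition \ref{sufficient}. For tame vector fields, we also get the converse of \eqref{formula}.

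\begin{corollary}
  \label{zeros}
  Let $Z$ be a uniformly discrete subset of a $G$-covering $M$.
  \begin{enumerate}
    \item A function $\mu\colon Z\to\Z$ gives the local indices of a smooth tame bounded vector field with zero set $Z$ if and only if $\mu$ is bounded and $g\mapsto\mu(Z\cap gD)$ equals $\chi\mathbbm{1}$ in $\ell^\infty(G)_G$.

    \item If $G$ is amenable and $\chi\ne0$, then $Z$ is the zero set of a smooth tame bounded vector field if and only if $d(\cdot,Z)$ is bounded on $M$.
  \end{enumerate}
\end{corollary}

The second statement is the sharp form of \cite[Theorem 1.2]{KKT1}, which says that such a zero set is infinite. Without tameness there need not be any zeros, and the obstruction appears instead as decay at infinity. We can describe this decay in every finite order of differentiability. Call a smooth vector field $v$ \emph{$C^k$-bounded} if $|\nabla^jv|$ is bounded for $0\le j\le k$.

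\begin{theorem}
  \label{decay}
  Let $M$ be a $G$-covering with $\chi\ne0$, and let $k\ge1$. Let $h\colon G\to[1,\infty)$ be a function such that $h(gs)/h(g)$ is bounded for $g\in G$ and $s\in S$. The following statements are equivalent:
  \begin{enumerate}
    \item some $C^k$-bounded vector field $v$ satisfies $|v|\ge h(g)^{-k/(n-1)}$ on $gD$ for all but finitely many $g\in G$;

    \item some $C^k$-bounded vector field satisfies this inequality for all $g\in G$;

    \item there is $C>0$ such that $|F|\le C\sum_{g\in\partial F}h(g)$ for every finite $F\subset G$.
  \end{enumerate}
\end{theorem}

Condition (3) is the weighted isoperimetric inequality studied by \.Zuk \cite{Zu} and by Nowak and \v{S}pakula \cite{NS}. Their results lead to the following.

\begin{corollary}
  \label{rate}
  Let $M$ and $k$ be as in Theorem \ref{decay}, and let $o\in M$. Then some $C^k$-bounded vector field satisfies $|v(x)|\ge(1+d(o,x))^{-k/(n-1)}$ for all $x\in M$. If $G$ has polynomial growth, then every $C^k$-bounded vector field satisfies
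  \[
    \liminf_{x\to\infty}\,d(o,x)^{k/(n-1)}|v(x)|<\infty.
  \]
\end{corollary}

\begin{example}
  Consider Jacob's ladder, an infinite cyclic covering of the closed surface of genus two. It carries a smooth bounded vector field with $|v(x)|\ge1/(1+d(o,x))$, and none with $d(o,x)|v(x)|\to\infty$. The former has no zeros, so \eqref{formula} fails for it.
\end{example}

We outline the construction of vector fields in Theorem \ref{main}. We cut $M-Z$ into cubes whose size is comparable to $\rho$. A vector field of length $\rho$ can wind a bounded number of times on each facet, so $\rho^{1-n}$ plays the role of a capacity. The inequality \eqref{inequality} becomes the cut condition for a flow on the dual graph, and the max-flow min-cut theorem provides a bounded integral flow that carries the obstruction cocycle to $Z$ and to infinity. This flow tells us how to twist the vector field on each facet.

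Several of the ideas involved have earlier sources. The duality between isoperimetric inequalities and controlled primitives is developed in \cite{BW,Wh,Si,NS}, and obstruction theory with uniform bounds at a fixed scale is used in \cite{W,KKT2}. Twisting along a flow is a discrete version of the dipole construction of Brezis, Coron and Lieb \cite{BCL}. The case $k\ge2$ of Theorem \ref{decay} uses Yomdin's method of local polynomial approximation \cite{Y}.

Throughout, $M$ is connected, without boundary, of bounded geometry and of dimension $n\ge2$. The letter $C$ denotes a positive constant that may change from line to line. In Sections \ref{Index}--\ref{Realization}, it depends only on $M$.

%%%%% Section 2 %%%%%

\section{Flows and coinvariants}\label{Flows}

In this section, we put the max-flow min-cut theorem in the form that we need. Consider a directed graph, not necessarily locally finite. For a set $A$ of vertices, let $E(A)$ be the set of edges with exactly one end in $A$. Let $\mathcal{R}$ be a family of sets of vertices, closed under finite unions and differences, such that $E(A)$ is finite for all $A\in\mathcal{R}$. A \emph{flow} is a real function $\theta$ on the edges. For $A\in\mathcal{R}$, let $\dv\theta(A)$ be the sum of $\theta$ over the edges leaving $A$ minus its sum over the edges entering $A$. This is finitely additive in $A$.

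\begin{lemma}
  \label{flow}
  \begin{enumerate}
    \item If $b\colon\mathcal{R}\to\R$ is finitely additive and $|b(A)|\le K|E(A)|$ for all $A\in\mathcal{R}$, then there is a flow $\theta$ with $|\theta|\le K$ and $\dv\theta=b$.

    \item If $\theta$ is a flow such that $\dv\theta$ is integer valued on $\mathcal{R}$, then there is an integer valued flow $\theta'$ with $|\theta'-\theta|\le1$ and $\dv\theta'=\dv\theta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In both cases we look for a point of a compact product space which solves a system of equations, one for each $A\in\mathcal{R}$, and each equation involves finitely many coordinates. So it suffices to solve finitely many of them, and we may assume that $\mathcal{R}$ is finite.

  Collapse each minimal non-empty member of $\mathcal{R}$ to a vertex, send all remaining vertices to one new vertex $\infty$, and delete the loops. This gives a finite graph. We prescribe the divergence at $\infty$ so that the total divergence is zero. Every set of vertices of this graph, or its complement, comes from $\mathcal{R}$. Hence the hypothesis of (1) is the cut condition for all cuts, and (1) follows from the max-flow min-cut theorem. Statement (2) follows from the integrality theorem, applied with the bounds $\lfloor\theta\rfloor$ and $\lceil\theta\rceil$: a solvable flow problem on a finite graph with integral bounds and divergence has an integral solution. See \cite[Chapters I and II]{FF} for both theorems.
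\end{proof}

We recover a criterion of Whyte \cite[Theorem 7.6]{Wh}.

\begin{proposition}
  \label{coinvariants}
  For $\phi\colon G\to\Z$, the following statements are equivalent:
  \begin{enumerate}
    \item $\phi$ is bounded and is zero in $\ell^\infty(G;\Z)_G$;

    \item $\phi$ is bounded and is zero in $\ell^\infty(G)_G$;

    \item there is $C$ such that $|\sum_{g\in F}\phi(g)|\le C|\partial F|$ for every finite $F\subset G$;

    \item $\phi(g)=\sum_{s\in S}(\theta_s(g)-\theta_s(gs^{-1}))$ for some bounded functions $\theta_s\colon G\to\Z$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Clearly (4) implies (1), and (1) implies (2). If (2) holds, then $\phi$ is a finite sum of functions $g\mapsto\psi(g)-\psi(gs)$ with $\psi$ bounded and $s\in S$. The sum of such a function over $F$ is at most $2\sup|\psi|\cdot|\partial F|$ in absolute value, which gives (3). To deduce (4) from (3), apply both parts of Lemma \ref{flow} to the finite subsets of the Cayley graph, whose edges are $g\to gs$.
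\end{proof}

%%%%% Section 3 %%%%%

\section{Index and the Euler form}\label{Index}

In this section, we prove that every bounded vector field satisfies \eqref{inequality}. Let $v$ be a continuous vector field, and let $O$ be a relatively compact open set with no zero of $v$ on $\partial O$. Recall that $\ind(v,O)$ is the sum of the local indices in $O$ of a close approximation of $v$ with finitely many zeros in $O$. It is additive, it does not change if $O$ is replaced by another such set containing the same zeros, and it depends only on the homotopy class of $v|_{\partial O}$ among non-vanishing vector fields. Every compact open subset $A$ of $\Zero(v)$ has the form $\Zero(v)\cap O$ for such an $O$, and we put $\mu_v(A)=\ind(v,O)$.

We recall Chern's formula \cite{C}. There is a smooth $(n-1)$-form $\Pi$ on the unit tangent bundle, twisted by the orientation bundle of $M$ and invariant under isometries, with the following property. If $v$ is a smooth vector field with zero set $Z$, $\Omega$ is a $Z$-domain and $u=v/|v|$, then
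\begin{equation}
  \label{Chern}
  \mu_v(Z\cap\Omega)-\int_\Omega e=\int_{\partial\Omega}u^*\Pi.
\end{equation}
The formula is usually stated for isolated zeros, and the general case follows by perturbing $v$ inside $\Omega$. In an orthonormal frame, $u^*\Pi$ is a universal linear combination of products of one component of $u$, of $n-1-2j$ components of $\nabla u$, and of $j$ curvature forms, where $0\le2j\le n-1$.

\begin{proposition}
  \label{necessity}
  If $v$ is a bounded vector field, then \eqref{inequality} holds for $\rho=|v|$, $\mu=\mu_v$ and $K=C\|v\|^{n-1}$.
\end{proposition}

\begin{proof}
  Suppose first that $v$ is smooth. Since the curvature is bounded and $|\nabla u|\le|\nabla v|/|v|$, we have
  \[
    |u^*\Pi|\le C(1+|\nabla u|)^{n-1}\le C\|v\|^{n-1}|v|^{1-n},
  \]
  so the statement follows from \eqref{Chern}. In general, $v$ is a uniform limit near $\Omega$ of smooth vector fields of norm at most $2\|v\|$, and these eventually have the same index in $\Omega$ as $v$.
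\end{proof}

It is convenient to replace domains with functions. A \emph{test function} for a closed set $Z$ is a compactly supported Lipschitz function $f$ on $M$ which is locally constant on a neighborhood of $Z$. It takes finitely many values on $Z$, and for a charge $\mu$ we put $\mu(f)=\sum_{t\ne0}t\,\mu(Z\cap f^{-1}(t))$. By mollifying on a compact subset of $M-Z$, we can approximate $f$ in $W^{1,1}$ by smooth test functions that agree with $f$ outside this subset.

\begin{lemma}
  \label{test}
  The inequality \eqref{inequality} holds for all $Z$-domains if and only if every test function $f$ for $Z$ satisfies
  \begin{equation}
    \label{functional}
    \left|\mu(f)-\int_Mfe\right|\le K\int_M|df|\,\rho^{1-n}.
  \end{equation}
\end{lemma}

\begin{proof}
  Assume \eqref{inequality}. We may suppose that $f$ is smooth. For almost all $t>0$, the sets $\{f\ge t\}$ and $\{f\le-t\}$ are $Z$-domains by Sard's theorem. Integrating \eqref{inequality} over $t$ and using the coarea formula, we get \eqref{functional}. For the converse, take $f=\max\{0,1-d(\cdot,\Omega)/\eta\}$ and let $\eta\to0$.
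\end{proof}

%%%%% Section 4 %%%%%

\section{Basic properties of Whitney cubes}\label{Whitney}

In this section, we construct a cell decomposition adapted to $\rho$. We assume $\|\rho\|\le1$, and put $Z=\rho^{-1}(0)$ and $U=M-Z$.

We use two consequences of bounded geometry. First, by the standard Jacobi field estimates, there is $r_0>0$ such that on all balls of radius $r_0$, normal coordinates are uniformly bi-Lipschitz and radially parallel orthonormal frames have uniformly bounded covariant derivative. Second, $M$ has a triangulation whose simplices are uniformly bi-Lipschitz images of the standard simplex \cite[Theorem 1.14]{A}; see \cite{B} for a detailed proof. For a $G$-covering, one can simply lift a smooth triangulation of $M/G$.

In barycentric coordinates, we divide each $n$-simplex into the pieces $\{t_i=\max_jt_j\}$, and identify the $i$-th piece with $[0,1]^n$ by $(t_j/t_i)_{j\ne i}$. This makes $M$ a cubical complex with uniformly bi-Lipschitz cubes. A cube $Q$ of its $m$-th dyadic subdivision has \emph{size} $\ell(Q)=2^{-m}$. Fix $a\in(0,1)$ so small that cubes of size at most $a$ have diameter less than $r_0$. A \emph{Whitney cube} is a maximal $n$-dimensional dyadic cube $Q$ with $\ell(Q)\le a\min_Q\rho$. Since $\rho\le1$, it has a dyadic parent, and the parent violates this condition. As $\rho$ is $1$-Lipschitz, we get
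\begin{equation}
  \label{size}
  \ell(Q)\le\rho\le C\ell(Q)\quad\text{on }Q.
\end{equation}
So the Whitney cubes form a locally finite cover of $U$ with disjoint interiors.

For $x\in U$, take a smallest Whitney cube containing $x$, and let $c(x)$ be its face having $x$ in the relative interior. This does not depend on the choice. We call the cubes $c(x)$ \emph{cells}.

\begin{lemma}
  \label{cells}
  The cells form a locally finite regular cell decomposition of $U$ whose $n$-cells are the Whitney cubes. Each $(n-1)$-cell lies in exactly two Whitney cubes, and \eqref{size} holds for all cells.
\end{lemma}

\begin{proof}
  By minimality, every $n$-dimensional dyadic cube of size $\ell(c(x))$ containing $x$ lies in a Whitney cube. These dyadic cubes cover a neighborhood of the relative interior of $c(x)$. Hence a point $y$ of this relative interior lies in the same Whitney cubes as $x$, and $c(y)=c(x)$. So the open cells partition $U$. If $y\in\partial c(x)$, then $c(y)$ belongs to the same or a finer dyadic subdivision, in which $\partial c(x)$ is a subcomplex. So $c(y)\subset\partial c(x)$. If $c(x)$ has dimension $n-1$, then there are exactly two of the above dyadic cubes, and one of them is itself a Whitney cube. Finally, \eqref{size} passes to faces.
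\end{proof}

Let $x_Q$ be the center of a Whitney cube $Q$, and let $V$ be the union of $Z$ and all the centers. Then $V$ is closed in $M$, and each center is isolated in $V$. Let $\Gamma$ be the graph with vertex set $V$ which has, for each $(n-1)$-cell, one arbitrarily directed edge joining the centers of the two adjacent cubes. We identify edges with $(n-1)$-cells. Let $\mathcal{R}$ be the family of compact open subsets of $V$. Every compact open subset of $Z$ has the form $A\cap Z$ with $A\in\mathcal{R}$, as one sees by intersecting $V$ with a small compact neighborhood of it. For $A\in\mathcal{R}$, put
\[
  P_A=(A\cap Z)\cup\bigcup_{x_Q\in A}Q.
\]

\begin{lemma}
  \label{polyhedron}
  The set $P_A$ is compact, and $V\cap P_A=A\subset\Int P_A$. The set $E(A)$ is finite, and $\partial P_A$ is the union of the cells in $E(A)$.
\end{lemma}

\begin{proof}
  By \eqref{size}, a Whitney cube that comes close to $z\in Z$ has its center close to $z$. Since $A$ is open and closed in $V$, it follows that $P_A$ contains a neighborhood of $z$ if $z\in A$, and misses one otherwise. So $P_A$ is closed and bounded, the first statement holds, and $\partial P_A$ is a compact subset of $U$. Every cell in $E(A)$ lies in $\partial P_A$, so $E(A)$ is finite.

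  Let $B\subset U$ be an open ball missing the cells in $E(A)$. The complement of the $(n-2)$-skeleton in $B$ is connected, and the indicator function of $P_A$ is locally constant on it. So all or none of the Whitney cubes meeting $B$ lie in $P_A$, and $B$ misses $\partial P_A$.
\end{proof}

For each cell $c$, fix a radially parallel orthonormal frame on a ball of radius $r_0$ containing $c$. A vector field of length at most one on a subset of $c$ is \emph{$L$-regular} if its coefficients in this frame form an $L$-Lipschitz map after $c$ is rescaled to the unit cube. If $c'\subset c$ are cells, then their sizes are comparable by \eqref{size}, and the change of frames is $C$-Lipschitz. So a continuous vector field which is $L$-regular on every cell of $\partial c$ is $C(L+1)$-regular on the subset $\partial c$ of $c$.

\begin{lemma}
  \label{gluing}
  If a continuous vector field $u$ on $U$ is $L$-regular on every Whitney cube, then $\rho u$, extended by zero, satisfies $\|\rho u\|\le C(L+1)$.
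\end{lemma}

\begin{proof}
  By \eqref{size}, $u$ is locally Lipschitz on $U$ with $|\nabla u|\le C(L+1)/\rho$. So the vector fields $\max\{\rho-\epsilon,0\}u$ are locally Lipschitz on $M$ with norm at most $C(L+1)$, and they converge uniformly to $\rho u$ as $\epsilon\to0$.
\end{proof}

\begin{lemma}
  \label{extension}
  For every $L$, there is $L'$ such that for $1\le j\le n$, every null-homotopic $L$-Lipschitz map $\partial[0,1]^j\to S^{n-1}$ has an $L'$-Lipschitz extension $[0,1]^j\to S^{n-1}$.
\end{lemma}

\begin{proof}
  By the Arzel\`a-Ascoli theorem and Lipschitz approximation, there are finitely many Lipschitz maps $[0,1]^j\to S^{n-1}$ such that each map in question is within uniform distance $1$ of the boundary values of one of them. Use that map on a smaller concentric cube. On the remaining collar, interpolate linearly and project to the sphere.
\end{proof}

%%%%% Section 5 %%%%%

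\section{Realization of indices}\label{Realization}

In this section, we prove Theorem \ref{main}. We keep the notation of Section \ref{Whitney}, including the assumption $\|\rho\|\le1$.

Let $u$ be a continuous unit vector field on the $(n-1)$-skeleton of $U$ which is $L$-regular on every cell. We extend it conically over each Whitney cube $Q$. That is, in the frame of $Q$ and in coordinates centered at $x_Q$, its value at $ty$ is $tu(y)$ for $y\in\partial Q$ and $0\le t\le1$. Let $\widehat{u}$ be the product of $\rho$ and this extension. Then $\Zero(\widehat{u})=V$, and $\|\widehat{u}\|\le C(L+1)$ by Lemma \ref{gluing}. The index of $\widehat{u}$ at $x_Q$ is the degree of $u\colon\partial Q\to S^{n-1}$, where $Q$ is oriented by its frame.

Since $S^{n-1}$ is $(n-2)$-connected, induction on skeleta with Lemma \ref{extension} gives such a unit vector field $u_0$ with $L$ depending only on $M$. We fix it, and take $C_0$ depending only on $M$ with $\|\widehat{u}_0\|\le C_0$.

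\begin{lemma}
  \label{cutoff}
  For each $A\in\mathcal{R}$, there is a test function $f_A$ for $V$ whose restriction to $V$ is the indicator function of $A$, such that
  \[
    \int_M|df_A|\,\rho^{1-n}\le C|E(A)|\quad\text{and}\quad\left|\mu_{\widehat{u}_0}(A)-\int_Mf_Ae\right|\le C|E(A)|.
  \]
\end{lemma}

\begin{proof}
  Put $\eta=1/(2C_0+2)$. Define $f_A$ on $Z$ as the indicator function of $A\cap Z$, and on $U$ by
  \[
    f_A(x)=\min\left\{1,\frac{d(x,M-P_A)}{\eta\rho(x)}\right\},
  \]
  where $d(x,\emptyset)=\infty$. For $\tau\in E(A)$, let $T_\tau=\{x\in M\mid d(x,\tau)\le\eta\rho(x)\}$, and let $T$ be the union of these sets. By Lemma \ref{polyhedron}, $T$ is a compact subset of $U$, and outside $T$, the function $f_A$ is locally constant and equals the indicator function of $P_A$.

  Let $x\in T_\tau$, and take $y\in\tau$ with $d(x,y)\le\eta\rho(x)$. Then $|\rho(x)-\rho(y)|\le\eta\rho(x)$, and so
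  \begin{equation}
    \label{collar}
    |\widehat{u}_0(x)|\ge\rho(y)-C_0\eta\rho(x)\ge\rho(x)/2.
  \end{equation}
  In particular $T\cap V=\emptyset$, so $f_A$ is a test function for $V$ with the required restriction. By \eqref{size}, $\rho$ is comparable to $\ell(\tau)$ on $T_\tau$, and $T_\tau$ has diameter at most $C\ell(\tau)$. Since $|df_A|\le2/(\eta\rho)$, we get
  \[
    \int_M|df_A|\,\rho^{1-n}\le C\sum_{\tau\in E(A)}\int_{T_\tau}\rho^{-n}\le C|E(A)|.
  \]
  The second inequality follows from this and \eqref{collar}, by applying Proposition \ref{necessity} and Lemma \ref{test} to $\widehat{u}_0$.
\end{proof}

\begin{proposition}
  \label{realization}
  Let $\mu$ be a charge on $Z$ such that
  \[
    \left|\mu(A\cap Z)-\int_Mf_Ae\right|\le K|E(A)|\quad\text{for all }A\in\mathcal{R}.
  \]
  Then there is a bounded vector field $v$ with $|v|=\rho$ and $\mu_v=\mu$, whose norm is bounded in terms of $M$ and $K$.
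\end{proposition}

\begin{proof}
  The function $b(A)=\mu(A\cap Z)-\mu_{\widehat{u}_0}(A)$ on $\mathcal{R}$ is finitely additive and integer valued, and $|b(A)|\le(K+C)|E(A)|$ by Lemma \ref{cutoff}. So by Lemma \ref{flow}, there is an integer valued flow $\theta$ on $\Gamma$ with $\dv\theta=b$ and $|\theta|\le K+C+1$.

  We twist $u_0$ on each $(n-1)$-cell $\tau$ as follows. Regard $u_0|_\tau$ as a map $[-1,1]^{n-1}\to S^{n-1}$. Precompose it with a fixed Lipschitz self-map of the cube which is the identity near the boundary and collapses $J=[-\frac12,\frac12]^{n-1}$ to the origin. The result is constant on $J$. Replace it on $J$ with a rotated copy of a fixed Lipschitz map $(J,\partial J)\to(S^{n-1},*)$ of degree $\pm\theta(\tau)$, where the rotation matches the boundary values. If the edge $\tau$ goes from $x_Q$ to $x_{Q'}$, then we choose the sign so that the degree on $\partial Q$ increases by $\theta(\tau)$. The conical extension does not change on $\partial(Q\cup Q')$, so the degree on $\partial Q'$ decreases by $\theta(\tau)$.

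  Let $u_1$ be the result of all these twists. Since $\theta$ takes finitely many values, $u_1$ is $L$-regular on every cell, with $L$ depending only on $M$ and $K$. Let $A\in\mathcal{R}$. By Lemma \ref{polyhedron}, $\mu_{\widehat{u}_1}(A)=\ind(\widehat{u}_1,\Int P_A)$ depends only on the values of $u_1$ on the finitely many cells in $E(A)$. So we may compute it by twisting on these cells only, which gives
  \begin{equation}
    \label{twist}
    \ind(\widehat{u}_1,\Int P_A)=\mu_{\widehat{u}_0}(A)+\dv\theta(A)=\mu(A\cap Z).
  \end{equation}

  For $A=\{x_Q\}$, this says that $u_1|_{\partial Q}$ has degree zero. By Hopf's theorem and Lemma \ref{extension}, $u_1$ extends to a unit vector field $u$ on $U$ which is $L'$-regular on every Whitney cube, with $L'$ depending only on $M$ and $K$. By Lemma \ref{gluing}, $v=\rho u$ has the required length and norm. Since $v=\widehat{u}_1$ on $\partial P_A$, \eqref{twist} shows that $\mu_v(A\cap Z)=\mu(A\cap Z)$ for all $A\in\mathcal{R}$. Thus $\mu_v=\mu$.
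\end{proof}

To obtain smooth vector fields, we use Whitney's regularization.

\begin{lemma}
  \label{smoothing}
  Let $v$ be a vector field with $\|v\|\le1$, and put $\rho=|v|$. There is a smooth vector field $w$ on $U$ with $|w-v|\le\rho/2$ and $|\nabla w|\le C$ such that for each $j\ge0$, the function $\rho^{j-1}|\nabla^jw|$ is bounded on the intersection of $U$ with any compact subset of $M$. If $M$ is a $G$-covering, then these functions are bounded on $U$.
\end{lemma}

\begin{proof}
  Put $\eta=\min\{r_0,1\}/100$, and choose a maximal family of disjoint balls $B(x_i,\eta\rho(x_i))$ with $x_i\in U$. The balls of three times the radius cover $U$. On $B_i=B(x_i,4\eta\rho(x_i))$, we have $\rho(x_i)/2\le\rho\le2\rho(x_i)$, so the balls $B_i$ have bounded multiplicity by volume comparison. Rescaled bump functions in normal coordinates give a partition of unity $\{\phi_i\}$ subordinate to $\{B_i\}$ with $|\nabla^j\phi_i|\le C_j\rho^{-j}$.

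  Let $w_i$ be the radially parallel extension of $v(x_i)$ to $B_i$. Then $|w_i-v|\le4\eta\rho(x_i)\le\rho/2$ and $|\nabla^jw_i|\le C_j\rho$. The constants $C_j$ are uniform on compact subsets of $M$, and they are uniform on all of $M$ if $j\le1$ or if $M$ is a $G$-covering. So $w=\sum_i\phi_iw_i$ has the required properties.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Proposition \ref{necessity}, (1) implies (3), and $\|\rho\|+K^{1/(n-1)}\le C\|v\|$ for the least $K$. The same proposition shows that (2) implies (3), if for a given $\Omega$ we take $O=M-\partial\Omega$.

  Assume (3). After dividing $\rho$ by $\lambda=\|\rho\|+K^{1/(n-1)}$, we have $\|\rho\|\le1$, and \eqref{inequality} holds with constant $1$. By Lemmas \ref{test} and \ref{cutoff}, the hypothesis of Proposition \ref{realization} holds with a constant depending only on $M$. Multiplying the resulting vector field by $\lambda$, we get (1) with $\|v\|\le C\lambda$. This also proves the last statement of the theorem.

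  It remains to deduce (2) from (1). We may assume that $\|v\|\le1$ and that $O$ is open. Take $w$ as in Lemma \ref{smoothing}. By a partition of unity with small coefficients, there is a smooth function $\epsilon>0$ on $M$ such that $|d\epsilon|\le1$ everywhere and $\epsilon\le\rho/2$ outside $O$. Fix a smooth function $\psi\colon\R\to[0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Put
  \[
    v'=2\psi(|w|/\epsilon)\,w\quad\text{on }U,\qquad v'=0\quad\text{on }Z.
  \]
  Since $\psi$ is flat at $0$, every derivative of $v'|_U$ is $O(\rho^N)$ for every $N$ on compact subsets of $M$. As $\rho\le d(\cdot,Z)$, it follows that $v'$ is smooth. Since $\psi'(|w|/\epsilon)=0$ unless $|w|\le\epsilon$, we have $\|v'\|\le C$. Outside $O$, we have $|v'|=2|w|\ge\rho$. Finally $\langle v,v'\rangle>0$ on $U$, so $v'$ has the same zeros and indices as $v$.
\end{proof}

%%%%% Section 6 %%%%%

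\section{Poincar\'e-Hopf theorem for coverings}\label{Coverings}

In this section, we prove Theorem \ref{Poincare-Hopf} and Corollary \ref{zeros}. From now on, $M$ is a $G$-covering, scaled so that $\vol(D)=1$. Constants may depend on the given vector fields, charges and weights, but not on finite sets $F\subset G$, domains or test functions.

By the Gauss-Bonnet-Chern theorem, $e-\chi\,d\!\vol$ is the differential of a $G$-invariant twisted form. Hence $|\int_\Omega e-\chi\vol(\Omega)|\le C\operatorname{area}(\partial\Omega)$. Since $\rho$ is bounded, we may therefore replace $e$ with $\chi\,d\!\vol$ in \eqref{inequality} and \eqref{functional}, at the cost of changing $K$. We will do so without comment.

Let $N_r(F)$ be the set of points within distance $r$ of both $FD$ and $M-FD$. If $gD$ meets $N_r(F)$, then the word distance from $g$ to $\partial F$ is bounded in terms of $r$. Thus
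\begin{equation}
  \label{boundary}
  N_r(F)\text{ meets at most }C_r|\partial F|\text{ translates of }D.
\end{equation}
Fix a smooth compactly supported function $\varphi\ge0$ with $\sum_{g\in G}\varphi(g^{-1}x)=1$, and put $\varphi_F(x)=\sum_{g\in F}\varphi(g^{-1}x)$. Then $|d\varphi_F|\le C$, and for some fixed $r$, $\varphi_F$ is the indicator function of $FD$ outside $N_r(F)$.

\begin{proof}
  [Proof of Theorem \ref{Poincare-Hopf}]
  By Proposition \ref{coinvariants}, (2) and (3) both say that every bounded vector field $w$ with $|w|=|v|$ satisfies
  \begin{equation}
    \label{discrepancy}
    \bigl|\mu_w(Z\cap FD)-\chi|F|\bigr|\le C_w|\partial F|\quad\text{for all finite }F\subset G,
  \end{equation}
  where $Z=\Zero(v)$. If $v$ is weakly tame, then this follows from Proposition \ref{necessity} and \eqref{weakly tame}.

  Conversely, assume \eqref{discrepancy} for all such $w$. We may suppose $\|v\|\le1$, and we use the notation of Sections \ref{Whitney} and \ref{Realization} for $\rho=|v|$. Define a seminorm on the finitely supported functions $\alpha\colon Z\to\R$ by
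  \[
    p(\alpha)=\inf\left\{\int_M|df|\,\rho^{1-n}\;\middle|\;f\text{ is a test function with }f|_Z=\alpha\right\}.
  \]
  Let $\alpha_F$ be the indicator function of $Z\cap FD$. We claim that $p(\alpha_F)\le C|\partial F|$. By the uniform boundedness principle, it suffices to show that each $p$-continuous linear functional is bounded on the set of all $\alpha_F/|\partial F|$ with $F\ne\emptyset$. Such a functional is a function $\nu\colon Z\to\R$ with $|\sum_z\nu(z)\alpha(z)|\le Cp(\alpha)$. Writing $\nu(X)$ for the sum of $\nu$ over a finite set $X$, we must prove
  \begin{equation}
    \label{weak bound}
    |\nu(Z\cap FD)|\le C_\nu|\partial F|.
  \end{equation}

  We round $\nu$ to an integer valued function, controlling the error on $\Gamma$ and on the Cayley graph at once. By Lemma \ref{cutoff}, $|\nu(A\cap Z)|\le C|E(A)|$ for $A\in\mathcal{R}$. So by Lemma \ref{flow}, $\Gamma$ carries a bounded flow with divergence $A\mapsto\nu(A\cap Z)$. The Cayley graph carries a flow, possibly unbounded, with divergence $F\mapsto-\nu(Z\cap FD)$. Indeed, its divergence operator is surjective, being the transpose of the gradient on finitely supported functions, which is injective as $G$ is infinite. Join the two graphs by an edge $g\to z$ carrying the value $\nu(z)$, for each $g\in G$ and $z\in Z\cap gD$. The combined flow has divergence zero on all the sets $A\sqcup F$ with $A\in\mathcal{R}$ and $F$ finite.

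  By Lemma \ref{flow}, there is an integer valued flow with the same property which differs from the combined flow by at most $1$ on each edge. Let $\nu'(z)$ be its value on the edge ending at $z$. Taking the divergence on $A$ and on $F$ separately, we get
  \begin{equation}
    \label{rounding}
    |\nu'(A\cap Z)|\le C|E(A)|\quad\text{and}\quad|(\nu-\nu')(Z\cap FD)|\le2|S||\partial F|.
  \end{equation}
  By Proposition \ref{necessity} and Lemmas \ref{test} and \ref{cutoff}, $\mu_v$ satisfies the hypothesis of Proposition \ref{realization}. By \eqref{rounding}, so does $\mu_v+\nu'$. Hence there is a bounded vector field $w$ with $|w|=|v|$ and $\mu_w=\mu_v+\nu'$. Applying \eqref{discrepancy} to $v$ and $w$, we get $|\nu'(Z\cap FD)|\le C|\partial F|$. Together with \eqref{rounding}, this proves \eqref{weak bound}, and hence the claim.

  For $F=\emptyset$, the empty domain satisfies \eqref{weakly tame}. For $F\ne\emptyset$, the claim gives a smooth test function $f$ with $f|_Z=\alpha_F$ and $\int_M|df|\,\rho^{1-n}\le C|\partial F|$. By the coarea formula, there is a regular value $t\in(0,1)$ such that $\Omega=\{f\ge t\}$ satisfies $\int_{\partial\Omega}\rho^{1-n}\le C|\partial F|$. We have $Z\cap\Omega=Z\cap FD$. By Proposition \ref{necessity} and \eqref{discrepancy}, both $\chi\vol(\Omega)$ and $\chi|F|$ are within $C|\partial F|$ of $\mu_v(Z\cap\Omega)$. Thus \eqref{weakly tame} holds.
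\end{proof}

We give two criteria for weak tameness. The first one covers all tame vector fields, because each component of $\{|v|<\epsilon\}$ then lies in one of the disjoint $\delta$-balls.

\begin{proposition}
  \label{sufficient}
  A bounded vector field $v$ with isolated zeros is weakly tame in each of the following cases:
  \begin{enumerate}
    \item for some $\epsilon>0$, the components of $\{|v|<\epsilon\}$ have uniformly bounded diameters, and the zeros in each component lie in a single translate of $D$;

    \item $\overline{D}$ is a union of $n$-simplices of a $G$-invariant smooth triangulation, $\Int\overline{D}\subset D$, and $\sup_{g\in G}\int_{g\partial D}|v|^{1-n}<\infty$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  It suffices to find, for each finite $F$, a test function $f$ with $f|_Z=\alpha_F$ and
  \begin{equation}
    \label{good function}
    \int_M|df|\,|v|^{1-n}+\left|\int_Mf-|F|\right|\le C|\partial F|.
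  \end{equation}
  Indeed, Proposition \ref{necessity} and Lemma \ref{test} then give \eqref{discrepancy} for all bounded $w$ with $|w|=|v|$.

  (1) For each component $O$, choose $g_O\in G$ such that $g_OD$ meets $O$ and contains $Z\cap O$. Let $\beta=\max\{0,\min\{1,2-2|v|/\epsilon\}\}$. On $O$, put $f=(1-\beta)\varphi_F+\beta$ if $g_O\in F$, and $f=(1-\beta)\varphi_F$ otherwise. Put $f=\varphi_F$ where $|v|\ge\epsilon$. Then $f$ is $C$-Lipschitz, takes values in $[0,1]$, and is locally constant on $\{|v|<\epsilon/2\}$. It equals the indicator function of $FD$ on $Z$, and also outside $N_r(F)$ for some $r$ independent of $F$. So \eqref{good function} follows from \eqref{boundary}.

  (2) The function $|x|^{1-n}$ is not integrable over any simplex of full dimension in $\R^{n-1}$ containing the origin. So $v$ has no zero on any $g\partial D$. By \eqref{boundary}, $\partial(FD)$ lies in at most $C|\partial F|$ of these sets. For $f=\min\{1,d(\cdot,M-FD)/\eta\}$, the upper limit of the left hand side of \eqref{good function} as $\eta\to0$ is at most $2\int_{\partial(FD)}|v|^{1-n}$. So \eqref{good function} holds for small $\eta$.
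\end{proof}

\begin{remark}
  Since Proposition \ref{necessity} allows any zero set, the same argument gives \eqref{formula} for a tame vector field $v$ of bounded length which is only uniformly continuous. Choose a bounded vector field $w$ with $|w-v|\le\epsilon/8$. Construct $f$ as in (1) from $|w|$ and $\epsilon/2$, where $g_OD$ is to contain the zero of $v$ in $O$, if there is one. All zeros of the linear homotopy from $v$ to $w$ lie in $\{|w|<\epsilon/4\}$, where $f$ is locally constant. Hence $\mu_v(Z\cap FD)=\mu_w(f)$, and \eqref{functional} for $w$ gives \eqref{discrepancy} for $v$.
\end{remark}

To pass from $G$ back to $M$, fix a compact connected smooth domain $B$ containing the $r_0$-neighborhood of $D\cup SD$. Its translates have bounded multiplicity. For a Lipschitz function $f$, put $\bar{f}(g)=\int_{gD}f$. Then for $s\in S$ and $z\in gD$,
\begin{equation}
  \label{Poincare}
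  |\bar{f}(g)-\bar{f}(gs)|\le C\int_{gB}|df|\quad\text{and}\quad|f(z)-\bar{f}(g)|\le C\int_{gB}|df|\,d(\cdot,z)^{1-n}.
\end{equation}
The first estimate follows from the $L^1$ Poincar\'e inequality on $gB$. For the second, integrate along rays to compare $f(z)$ with the mean of $f$ over $B(z,r_0)$, and then compare this mean with $\bar{f}(g)$ by the Poincar\'e inequality.

\begin{proof}
  [Proof of Corollary \ref{zeros}]
  (1) Let $v$ be tame and bounded. Then \eqref{formula} holds by Theorem \ref{Poincare-Hopf} and Proposition \ref{sufficient}. In the notation of the proof of Proposition \ref{sufficient}, let $O$ be the component containing a zero $z$. Applying \eqref{functional} to the function which is $\beta$ on $O$ and zero elsewhere, we get $|\ind_z(v)|\le C$.

  Conversely, let $\mu$ be as in the statement, and put $\rho=\min\{1,d(\cdot,Z)\}$. Take $\theta_s$ as in Proposition \ref{coinvariants} for $\phi(g)=\mu(Z\cap gD)-\chi$. For a test function $f$, we have
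  \[
    \mu(f)-\chi\int_Mf=\sum_{g\in G}\sum_{z\in Z\cap gD}\mu(z)(f(z)-\bar{f}(g))+\sum_{g\in G}\sum_{s\in S}\theta_s(g)(\bar{f}(g)-\bar{f}(gs)).
  \]
  Here $\mu$, $\theta_s$ and $|Z\cap gD|$ are bounded. Since $\rho\le1$ and $\rho\le d(\cdot,z)$, \eqref{Poincare} shows that the right hand side is at most $C\int_M|df|\,\rho^{1-n}$ in absolute value. So statement (2) of Theorem \ref{main} holds by Lemma \ref{test}. Taking for $O$ a union of disjoint $\delta$-balls around the points of $Z$, we get the required vector field.

  (2) Suppose that $d(\cdot,Z)$ is bounded. Choose $z(g)\in Z$ within bounded distance of $gD$ for each $g$, and put $\mu(z)=\chi\cdot|\{g\mid z(g)=z\}|$. Then $\mu$ is bounded, and $|\mu(Z\cap FD)-\chi|F||\le C|\partial F|$ by \eqref{boundary}. So (1) applies by Proposition \ref{coinvariants}.

  Suppose that $d(\cdot,Z)$ is not bounded. Then every finite set $F$ has a left translate $F'$ with $Z\cap F'D=\emptyset$. If $Z$ were the zero set of a tame bounded vector field, then \eqref{discrepancy} for $F'$ would give $|\chi||F|\le C|\partial F|$ for all $F$. This contradicts F{\o}lner's criterion for amenability.
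\end{proof}

%%%%% Section 7 %%%%%

\section{Decay of vector fields}\label{Decay}

In this section, we prove Theorem \ref{decay} and Corollary \ref{rate}. We first improve the estimate of Proposition \ref{necessity} when higher derivatives are bounded. For a map $u$ into $\R^n$ and $I=\{i_1<\cdots<i_j\}$, write $\partial_Iu=\partial_{i_1}u\wedge\cdots\wedge\partial_{i_j}u$, where $\partial_\emptyset u=1$.

\begin{lemma}
  \label{Jacobian}
  Let $1\le j\le n-1$, $I=\{1,\ldots,j\}$ and $0<\epsilon\le1$. Let $v\colon[0,1]^j\to\R^n$ be a smooth map with $|v|\ge\epsilon$ whose derivatives of order $k$ are bounded by $L$. Then $u=v/|v|$ satisfies
  \[
    \int_{[0,1]^j}|\partial_Iu|\le C\epsilon^{-j/k},
  \]
  where $C$ depends only on $n$, $k$ and $L$.
\end{lemma}

\begin{proof}
  Divide the cube into at most $C\epsilon^{-j/k}$ equal cubes whose side is at most a small multiple of $\epsilon^{1/k}$. Rescale one of them to the unit cube and multiply $v$ by $2/\epsilon$, which does not change the integral over it. By Taylor's theorem, we then have $|v|\ge2$ and $v=P+R$, where $P$ is a polynomial map of degree less than $k$ and $|R|,|\partial_iR|\le1$. It suffices to bound the integral by a constant in this case.

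  We have $1\le|P|\le\frac32|v|$ and $|\partial_Iu|=|v\wedge\partial_Iv|/|v|^{j+1}$. We expand the wedge product using $v=P+R$. In every term containing $R$, either the first factor is $R$, or fewer than $j$ factors are derivatives of $P$. Hence
  \[
    |\partial_Iu|\le C\frac{|P\wedge\partial_IP|}{|P|^{j+1}}+C\sum_{I'\subset I}\frac{|\partial_{I'}P|}{|P|^{|I'|+1}}.
  \]
  For $H\subset\{1,\ldots,n\}$, let $P_H$ consist of the components of $P$ indexed by $H$. We use the area formula and B\'ezout's bound: $i$ real polynomial equations of degree less than $k$ in $i$ unknowns have at most $k^i$ non-degenerate solutions.

  The first fraction is at most the sum over $|H|=j+1$ of the absolute Jacobians of the maps $P_H/|P_H|\colon\{P_H\ne0\}\to S^j$. A regular preimage of $y\in S^j$ is a non-degenerate solution of the $j$ equations saying that $P_H$ is orthogonal to $y^\perp$. So each Jacobian has integral at most $k^j\vol(S^j)$.

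  The term with $I'=\emptyset$ is bounded. For $|I'|=i\ge1$, the corresponding fraction is at most
  \[
    \sum_{|H|=i}\left|\det\frac{\partial P_H}{\partial x_{I'}}\right|\max\{1,|P_H|\}^{-i-1}.
  \]
  For fixed values of the other variables, the integral of each summand in $x_{I'}$ is at most $k^i\int_{\R^i}\max\{1,|y|\}^{-i-1}dy$, which is finite. This completes the proof.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{decay}]
  Clearly (2) implies (1). Assume (1), so that $Z=\Zero(v)$ is compact, and put $u=v/|v|$. Cover $\overline{D}$ by finitely many closed coordinate cubes with orthonormal frames, and translate them by $G$. Over each of these cubes, $\Pi$ is one of finitely many smooth $(n-1)$-forms on $[0,1]^n\times S^{n-1}$, so
  \[
    |u^*\Pi|\le C\sum_{|I|\le n-1}|\partial_Iu|.
  \]
  There is a finite set $F_1$ such that for $g\notin F_1$, we have $|v|\ge C^{-1}h(g)^{-k/(n-1)}$ on the cubes covering $g\overline{D}$. By Lemma \ref{Jacobian} and Fubini's theorem,
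  \[
    \int_{gD}|u^*\Pi|\le Ch(g)\quad\text{for }g\notin F_1.
  \]
  Choose a finite set $F_0$ such that $\varphi_{F_0}=1$ near $F_1\overline{D}$, and let $F\supset F_0$ be finite. If $d\varphi_F$ does not vanish on $gD$, then $g\notin F_1$ and $g$ is within bounded word distance of $\partial F$. Since $\int_M\varphi_Fe=\chi|F|$, integrating \eqref{Chern} over the superlevel sets of $\varphi_F$ gives
  \[
    \bigl|\mu_v(Z)-\chi|F|\bigr|\le\int_M|d\varphi_F|\,|u^*\Pi|\le C\sum_{g\in\partial F}h(g).
  \]
  For an arbitrary non-empty finite set $F$, we apply this to $F\cup F_0$. Since $\partial(F\cup F_0)\subset\partial F\cup F_0$, $\sum_{g\in\partial F}h(g)\ge1$ and $\chi\ne0$, we obtain (3).

  Assume (3), and put $\rho(x)=\sum_{g\in G}h(g)^{-1/(n-1)}\varphi(g^{-1}x)$. This is a positive bounded Lipschitz function, comparable to $h(g)^{-1/(n-1)}$ on $gB$. Let $f\ge0$ be a compactly supported Lipschitz function. We apply (3) to the sets $\{\bar{f}>t\}$, integrate over $t>0$, and use \eqref{Poincare}. This gives
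  \[
    \int_Mf=\sum_{g\in G}\bar{f}(g)\le C\sum_{g\in G}\sum_{s\in S}h(g)|\bar{f}(g)-\bar{f}(gs)|\le C\int_M|df|\,\rho^{1-n}.
  \]
  Applying this to the absolute value of a test function, we get \eqref{functional} with $Z=\emptyset$. So by Theorem \ref{main}, there is a bounded vector field of length $\rho$. After scaling it, Lemma \ref{smoothing} gives a smooth vector field $w$ with $|w|$ comparable to $\rho$ and $|\nabla^jw|\le C_j\rho^{1-j}$. Then $|\nabla^j(|w|^{k-1}w)|\le C_j'\rho^{k-j}$, which is bounded for $j\le k$. So a large multiple of $|w|^{k-1}w$ satisfies (2).
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{rate}]
  Let $|g|_S$ denote the word length, so that $1+|g|_S$ is comparable to $1+d(o,x)$ for $x\in gD$. Every infinite finitely generated group satisfies condition (3) of Theorem \ref{decay} with $h(g)=1+|g|_S$; see \cite{Zu} and \cite[Theorems 3.1 and 4.2]{NS}. This proves the first statement.

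  Suppose that $d(o,x)^{k/(n-1)}|v(x)|\to\infty$ for a $C^k$-bounded vector field $v$. Then $\sup_{gD}|v|^{-(n-1)/k}=o(|g|_S)$. So there is a concave non-decreasing function $H\ge1$ with $H(t)=o(t)$ such that condition (1) of Theorem \ref{decay} holds for $h(g)=H(|g|_S)$. Let $b_r$ be the cardinality of the ball of radius $r$ in $G$. Condition (3) gives $b_r\le CH(r)(b_r-b_{r-1})$, and so
  \[
    \log b_r\ge C^{-1}\sum_{i=1}^r\frac{1}{H(i)}.
  \]
  Since $H(t)=o(t)$, we get $\log b_r/\log r\to\infty$. Thus $G$ does not have polynomial growth.
\end{proof}

\end{document}
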